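\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sharp sup+inf inequalities up to the boundary]{Sharp sup+inf inequalities up to the boundary for conformal metrics with prescribed Gaussian and geodesic curvatures and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the boundary version of the sup+inf problem of Brezis and Merle. For conformal metrics with Lipschitz Gaussian curvature $K$ and geodesic curvature $h$, we prove that $\sup u+\inf u\leq C$ up to the boundary, including at corners of any angle. We assume that $K+h_+^2>0$ along the boundary and that $K$ vanishes either identically or nowhere. Either curvature may be negative, and no bound on the area, the length or the oscillation is needed. The coefficient of the infimum is optimal, and the inequality fails when $K+h_+^2=0$. We also obtain a pointwise profile of the solutions, and the sharp inequality for the singular nonlocal Liouville equation on an interval. The proof treats $e^{-u/2}$ as a solution of a perturbed Fuchsian equation.
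\end{abstract}

\maketitle

\noindent{\bf Keywords}: conformal metrics, geodesic curvature, corners, sup+inf inequalities, Liouville equation with Neumann condition, Schwarzian derivative.

\section{Introduction}

Let $P_0$ be a boundary point of a Riemann surface. We choose a local coordinate $z=x+iy$ with $z(P_0)=0$, in which the surface is the half disk $D_1^+$ and its boundary is the interval $(-1,1)$. Here $D_r=\{|z|<r\}$ and $D_r^+=D_r\cap\{y>0\}$. A conformal metric has a corner of order $\al>-1$, that is of angle $\pi(1+\al)$, at $P_0$ if it takes the form
\[
g=|z|^{2\al}e^{u}|dz|^2
\]
with $u$ continuous at the origin. Smooth boundary points correspond to $\al=0$. The Gaussian curvature $K$ and the geodesic curvature $h$ of $g$ are given by
\begin{equation}\label{P}
\begin{cases}
-\Delta u=2K|z|^{2\al}e^u&\text{in }D_1^+,\\
-\partial_yu=2h|x|^{\al}e^{u/2}&\text{on }(-1,1)\setminus\{0\}.
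\end{cases}
\end{equation}
By a solution we mean a function $u\in C^2(D_1^+)$ which is continuous on $D_1^+\cup(-1,1)$, is of class $C^1$ on this set away from the origin, and satisfies \eqref{P} pointwise.

For the interior equation $-\Delta u=2Ke^u$ with $K>0$, Brezis and Merle \cite{bm} asked how the supremum of a solution on a compact set depends on its infimum. Shafrir \cite{S} proved a $\sup+C\inf$ inequality, with $C=1$ for constant $K$. Brezis, Li and Shafrir \cite{bls} then showed that every solution in $D_1$ satisfies
\begin{equation}\label{BLS}
u(0)+\inf_{D_1}u\leq C(a,b,L)\qquad\text{if }\ 0<a\leq K\leq b,\quad|\nabla K|\leq L.
\end{equation}
The regularity of $K$ was relaxed in \cite{cl}, and conical points of negative order were treated in \cite{B}. For conical points of positive order, partial results were found in \cite{bcct,T1}. The full inequality was posed as a problem in \cite{T2}, and has just been proved by Bartolucci and Cosentino \cite{BC}. Inequalities up to the boundary for the Yamabe equation in dimension $n\geq3$ can be found in \cite{LZ}.

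Much less is known at the boundary of a surface. Solutions on the half plane with constant curvatures are classified in \cite{GM,JWZ,GJM}. At a smooth boundary point, the analogue of Li's pointwise estimate \cite{yy} was proved in \cite{BWZ} and refined in \cite{BLLP}, for blowing up sequences with bounded mass and controlled boundary oscillation. The blow up analysis of \cite{DMR,JLMR} also assumes a mass bound. For $K<0$, L\'opez-Soriano, Malchiodi and Ruiz \cite{LMR} showed that solutions can blow up only at boundary points where $h\geq\sqrt{|K|}$. They also showed that the area and the length may both diverge, and that the blow up set may be a whole curve. We are not aware of any sharp sup+inf inequality for \eqref{P} with variable curvatures which is free of additional assumptions on the solution, even when $\al=0$ and $K,h>0$. When one curvature is negative there is a further obstacle: the even reflection of $u$ is no longer superharmonic, so the Green representation formula does not bound the mass.

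We prove the inequality for all $\al>-1$ and for both signs of the curvatures. Let $h_+=\max\{h,0\}$. We assume that $K$ is Lipschitz in $D_1^+$, that $h$ is Lipschitz on each of the intervals $(-1,0)$ and $(0,1)$, and that for some $a,b,L>0$,
\begin{gather}
|K|\leq b,\quad |h|\leq b,\quad|\nabla K|\leq L,\quad|h'|\leq L,\label{H1}\\
K(x)+h_+(x)^2\geq a\quad\text{for }0<|x|<1,\label{H2}\\
\text{either }K\equiv0\text{ or }|K|\geq a\text{ in }D_1^+.\label{H3}
\end{gather}
Thus $h$ may jump at the corner. Its sign is arbitrary if $K\geq a$, while it has to exceed $\sqrt{|K|}$ if $K\leq0$.

\begin{theorem}\label{main}
Let $\al>-1$ and assume \eqref{H1}, \eqref{H2}, \eqref{H3}. There is $C=C(\al,a,b,L)$ such that every solution of \eqref{P} satisfies
\begin{equation}\label{supinf}
\sup_{[-\frac12,\frac12]}u+\inf_{D_1^+}u\leq C.
\end{equation}
If $|K|\geq a$, the supremum can be taken over $D_{1/2}^+$.
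\end{theorem}

The coefficient of the infimum cannot be lowered. If $\al=0$ and $K,h$ are constants with $K+h_+^2>0$, then
\[
u_\lambda(z)=2\log\frac{2\lambda}{K\lambda^2+x^2+(y+h\lambda)^2}
\]
solves \eqref{P}. As $\lambda\to0^+$ we have $u_\lambda(0)=-2\log\lambda+O(1)$ and $\inf_{D_1^+}u_\lambda=2\log\lambda+O(1)$. For any $\al>-1$, the solutions $2\log\bigl(2(1+\al)\lambda/(\lambda^2+|z|^{2+2\al})\bigr)$, with $K=1$ and $h=0$, behave in the same way. The threshold in \eqref{H2} is exact as well.

\begin{corollary}\label{const}
Let $\al=0$ and let $K,h$ be real constants. Then \eqref{supinf} holds for all solutions of \eqref{P}, with a constant independent of the solution, if and only if $K+h_+^2\neq0$.
\end{corollary}

We do not treat curvatures $K$ which have zeros without vanishing identically.

Theorem \ref{main} rests on a description of the solutions whose infimum does not drop too much between two fixed radii. We write $A\asymp B$ if $A/C\leq B\leq CA$.

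\begin{theorem}\label{profile}
Under the assumptions of Theorem \ref{main}, let $\be=1+\al$ and $\vp=e^{-u/2}$, and suppose that $\inf_{D_{1/2}^+}u-\inf_{D_1^+}u\leq\Lambda$. Then there are $F>0$ and $\delta\in(0,r_*]$ such that
\begin{align}
F\delta^\be&\geq1/C,\label{P0}\\
\sup_{D_r^+}\vp&\asymp F(\delta^{2\be}+r^{2\be})&&\text{for }0<r\leq r_*,\label{P1}\\
\vp(z)&\asymp F(\delta^{2\be}+|z|^{2\be})&&\text{for }|z|\leq r_*,\ |z|\notin(\delta/C_*,C_*\delta).\label{P2}
\end{align}
Moreover,
\[
\int_{D_{r_*}^+}|K||z|^{2\al}e^u+\int_{-r_*}^{r_*}|x|^\al e^{u/2}\leq C.
\]
The constants $r_*>0$, $C_*>1$, $C$ and those implicit in $\asymp$ depend only on $\al,a,b,L,\Lambda$.
\end{theorem}

Let us describe the argument. When $\al=0$, the function $\vp$ satisfies
\[
\vp\Delta\vp-|\nabla\vp|^2=K,\qquad\vp_y=h\ \text{ on }\{y=0\},\qquad\vp_{zz}=-\tfrac12S\vp,
\]
where $S=u_{zz}-\frac12u_z^2$. On the boundary we get $\vp\Delta\vp\geq K+h^2$, so \eqref{supinf} would follow from a bound of the form $\Delta\vp\leq C\sup\vp$. For constant $K>0$ in the interior, Steinmetz \cite{St} obtained the corresponding inequality by applying Cauchy's estimates to holomorphic solutions of the linear equation, see also \cite{GKR}. At a conical point this equation is Fuchsian, a fact exploited for constant curvature in \cite{BC}. When $K$ and $h$ are constant, $S$ is holomorphic and real on the boundary, so that it can be reflected. This is the basis of \cite{GM,JWZ,GJM}.

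For variable curvatures, $\bar\partial S$ is a measure, bounded by the Lipschitz constant times the area and the length. If this measure is under control, we show that $|z|^{-\be}\vp$ solves a summable perturbation of an Euler equation. Its behaviour then follows from a three interval argument of the kind used by Simon \cite{Si}, in which \eqref{H2} prevents the neutral modes from dominating. The resulting profile bounds the area and the length in a smaller disk. Since the Lipschitz constant improves under scaling, a continuity argument removes the initial assumption on $\bar\partial S$ and proves Theorem \ref{profile}.

To deduce Theorem \ref{main} we use a device from \cite{BC}: a solution which is not already known to satisfy the inequality is under control at a radius lying between the concentration scale and $1$. The Green representation formula used there is replaced by a three circles inequality for the infimum, which does not depend on the signs of $K$ and $h$.

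In geometric terms, Theorem \ref{main} is a $\sup\times\inf$ inequality for the regular part $e^u$ of the conformal factor. The case $K\equiv0$ also covers the nonlocal Liouville equation studied in \cite{DMR,DHMS,DMPP}. Applying \eqref{supinf} to twice the Poisson extension of $v$, we obtain the following.

\begin{corollary}
Let $\al>-1$, $0<a\leq h\leq b$ and $|h'|\leq L$. Let $v$ be continuous in $(-1,1)$, with $\int_\R|v|(1+x^2)^{-1}dx<\infty$, and suppose that $(-\Delta)^{1/2}v=h|x|^\al e^v$ in $(-1,1)$. Then
\[
\sup_{[-\frac12,\frac12]}v+\inf_\R v\leq C(\al,a,b,L).
\]
\end{corollary}

Sections \ref{s2}, \ref{s3} and \ref{s4} contain the estimates for the infimum, for $S$ and for the Fuchsian equation. Theorem \ref{profile} is proved in Section \ref{s5}, Theorem \ref{main} in Section \ref{s6}, and Corollary \ref{const} in the Appendix.

\section{A priori estimates for the infimum}\label{s2}

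In Sections \ref{s2}--\ref{s6}, $u$ solves \eqref{P} and \eqref{H1}--\eqref{H3} hold. Positive constants $c,C$ depend only on $\al,a,b,L$, and also on $\Lambda$ in the statements where $\Lambda$ appears. We denote by $B(z,r)$ the open disk of center $z$ and radius $r$, and by $\partial_n$ the outer normal derivative. We put
\[
\be=1+\al,\quad U=u+2\al\log|z|,\quad m(r)=\inf_{D_r^+}u,\quad N(u)=m(\tfrac12)-m(1),
\]
and we may always assume that $m(1)>-\infty$. By elliptic regularity, away from the origin $u$ is locally in $W^{2,p}$ up to the flat boundary, for all $p<\infty$. The function $w(t,\theta)=u(e^{t+i\theta})+2\be t$ satisfies
\begin{equation}\label{w}
-\Delta w=2Ke^w\ \text{ for }t<0,\ 0<\theta<\pi,\qquad\partial_nw=2he^{w/2}\ \text{ for }\theta=0,\pi.
\end{equation}

We call a solution \emph{regular} if $\al=0$, $h$ is Lipschitz on all of $(-1,1)$, and $u$ is $C^1$ at the origin too. We use the rescalings
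\[
u_r(z)=u(rz)+2\be\log r,\qquad U_{x,r}(z)=U(x+rz)+2\log r.
\]
The first is defined for $0<r\leq1$ and solves a problem of the form \eqref{P} with the same $\al$. The second is defined for real $x$ with $B(x,r)\subset D_1$, where we also require $r\leq|x|$ unless $u$ is regular. It is always a regular solution. Both rescalings preserve \eqref{H1}--\eqref{H3} with the same $a,b,L$.

We recall the Ahlfors lemma: if $\Delta V\geq c\,e^V$ in $B(z,r)$, then $V(z)+2\log r\leq\log(8/c)$.

\begin{lemma}\label{upper}
Extend $u$ evenly to $D_1$. If $|K|\geq a$, then $\inf_Bu\leq C$ for every disk $B\subset D_1$ of radius at least $\frac1{40}$. In all cases, $\inf_{Q}u\leq C$ for $Q=(\frac14,\frac12)\times(0,\frac14)$. In particular,
\begin{equation}\label{infbound}
m(r)+2\be\log r\leq C\qquad\text{for }0<r\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $|K|\geq a$. The disk $B$ contains a disk $B'$ of radius $\frac1{200}$ whose distance from the real axis is at least $\frac1{200}$. If $K<0$ we apply the Ahlfors lemma in $B'$. If $K>0$, let $k=\inf_{B'}u$, and let $\chi>0$ be the first Dirichlet eigenfunction of $B'$, with eigenvalue $\lambda_1$. Then
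\[
\lambda_1\int_{B'}(u-k)\chi\geq\int_{B'}(-\Delta u)\chi>ce^k\int_{B'}(u-k)\chi,
\]
so $k\leq C$.

If $K\equiv0$, then $h\geq\sqrt a$. Let $k=\inf_Qu$ and $\chi=\sin(4\pi x-\pi)\sinh(\pi-4\pi y)$. Green's identity on $Q$ gives
\[
4\pi\coth\pi\int_{\{y=0\}}(u-k)\chi\geq\int_{\{y=0\}}\chi\,\partial_nu>ce^{k/2}\int_{\{y=0\}}(u-k)\chi,
\]
and again $k\leq C$. Finally, \eqref{infbound} follows by applying the bound on $Q$ to $u_r$.
\end{proof}

If $K,h\geq0$, then $m$ is a concave function of $\log r$. The next lemma is a substitute for this property.

\begin{lemma}\label{three}
Let $0<r_1\leq r\leq r_2\leq1$ with $r_1<r_2$. Then
\[
m(r_1)-m(r)\leq s\log\frac r{r_1}+C,\qquad\text{where}\quad s=\max\Big\{3\be,\ \frac{m(r_1)-m(r_2)}{\log(r_2/r_1)}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $t_i=\log r_i$ and $\ell(t)=m(r_1)-s(t-t_1)+2\be t$. Then $\ell'\leq-\be$, and $\ell\leq C$ on $[t_1,t_2]$ by \eqref{infbound}. Moreover $w\geq\ell$ at $t=t_1$ and, in the sense of the lower limit, at $t=t_2$. Put
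\[
\chi=e^{\ell/2}\bigl(A+(2b+1)\sin\theta\bigr).
\]
For a large constant $A$ we have, on $[t_1,t_2]\times[0,\pi]$,
\[
0\leq\chi\leq C_0,\qquad\Delta\chi\geq e^{\ell/2}\Big(\frac{\be^2A}4-2b-1\Big)>2be^\ell,
\]
and $\partial_n\chi=-(2b+1)e^{\ell/2}$ for $\theta=0,\pi$.

We claim that $w-\ell-\chi\geq-C_0$. If not, this function attains its minimum at a point with $t_1<t<t_2$, and $w<\ell$ there. If $0<\theta<\pi$ at this point, \eqref{w} gives $\Delta(w-\ell-\chi)<0$. If $\theta\in\{0,\pi\}$, it gives $\partial_n(w-\ell-\chi)>0$. Both are impossible at a minimum.

Hence $u\geq m(r_1)-s\log(|z|/r_1)-C_0$ for $r_1\leq|z|<r_2$, and the lemma follows.
\end{proof}

We shall use a bound on $N(u)$ only through the following condition:
\begin{equation}\label{W}
\inf_{B(z,y/4)}U\leq\inf_{B(z,y/2)}U+\Lambda\qquad\text{for all }z=x+iy\in D_{1/2}^+.
\end{equation}
It is inherited, with the same $\Lambda$, by $u_r$, and also by $U_{x,r}$ if $B(x,r/2)\subset D_{1/2}$.

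\begin{lemma}\label{whitney}
Condition \eqref{W} holds with $\Lambda=C(N(u)+1)$, where $C=C(\al,a,b,L)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{descend}
N(u_r)\leq C(N(u)+1)\qquad\text{for }0<r\leq1.
\end{equation}
Let $s=(m(r/2)-m(1))/\log(2/r)$. If $s\geq3\be$, Lemma \ref{three} with the radii $\frac r2,\frac12,1$ gives $s\log2\leq N(u)+C$. So $s\leq C(N(u)+1)$ in any case. The same lemma with the radii $\frac r2,r,1$ now gives \eqref{descend}.

\emph{Step 2.} We show that for every disk $B\subset D_{3/4}$ of radius at least $\frac1{40}$,
\begin{equation}\label{weakH}
\inf_Bu-m(1)\leq C(N(u)+1).
\end{equation}
In $D_1\setminus\{0\}$ the even extension of $u$ satisfies
\[
-\Delta u=2K|z|^{2\al}e^u\,dA+4h|x|^\al e^{u/2}\,dx,
\]
where $dA$ is the area measure and $dx$ is the length on the real axis.

Suppose that $|K|\geq a$, and let $T$ be the constant of Lemma \ref{upper}. Fix a smooth, concave, nondecreasing $f$ with $f(s)=s$ for $s\leq T$ and $f'(s)=0$ for $s\geq T+1$. Then, weakly,
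\[
-\Delta f(u)\geq f'(u)(-\Delta u)\geq-C\bigl(|z|^{2\al}dA+|x|^\al dx\bigr).
\]
Since $\al>-1$, the Green potential $\Psi$ of $C(|z|^{2\al}dA+|x|^\al dx)$ in $D_1$ is bounded and continuous. Thus $f(u)+\Psi-m(1)$ is nonnegative and superharmonic in $D_1$, the origin being removable. By the weak Harnack inequality, its infimum on $B$ is at most $C$ times its infimum on $D_{1/2}$. Lemma \ref{upper} gives $\inf_Bf(u)=\inf_Bu$, and \eqref{weakH} follows. If $K\equiv0$, we argue directly with the superharmonic function $u-m(1)$.

\emph{Step 3.} Let $z=x+iy\in D_{1/2}^+$. On the disks used below, which stay away from the origin relative to their size, $U-u$ has bounded oscillation.

If $y>|x|/4$, then \eqref{W} at $z$ follows from \eqref{descend} and from \eqref{weakH} applied to $u_{2|z|}$.

If $y\leq|x|/4$, we first apply \eqref{weakH} to $u_{2|x|}$, with $B=B(\pm\frac12,\frac18)$. This gives $N(U_{x,|x|/2})\leq C(N(u)+1)$. By \eqref{descend}, the same kind of bound holds for $N(U_{x,2y})$. We conclude by applying \eqref{weakH} to $U_{x,2y}$, with $B=B(\frac i2,\frac18)$.
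\end{proof}

\section{A priori estimates for the Schwarzian derivative}\label{s3}

We introduce two measures on the closed upper half plane,
\[
\nu=|K|e^UdA+e^{U/2}dx,\qquad\sigma=|\nabla K|e^UdA+|h'|e^{U/2}dx.
\]
By \eqref{H1} and \eqref{H3},
\begin{equation}\label{sigmanu}
\sigma\leq C_1\nu,\qquad C_1=L\max\{1,1/a\}.
\end{equation}
Under either rescaling by a factor $r$, the $\nu$-measure of corresponding sets is unchanged, while the $\sigma$-measure is multiplied by $r$.

Let $S=U_{zz}-\frac12U_z^2$, extended to the lower half disk by $S(\bar z)=\overline{S(z)}$. We claim that $\bar\partial S$ is a measure in $D_1\setminus\{0\}$, and that
\begin{equation}\label{dbar}
|\bar\partial S|\leq\sigma+\sigma^*,
\end{equation}
where $\sigma^*$ is the reflection of $\sigma$.

For $y>0$, the equation $U_{z\bar z}=-\frac12Ke^U$ gives $\bar\partial S=-\frac12K_ze^U$. Next, $\operatorname{Im}S=-\frac12(\partial_x-\frac12U_x)U_y$, and $U$ is $C^1$ up to the axis. Hence, as $y\to0^+$,
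\[
\operatorname{Im}S(\cdot,y)\longrightarrow(\partial_x-\tfrac12U_x)(he^{U/2})=h'e^{U/2}
\]
as distributions of order one. Now integrate by parts against a test function on $\{|y|>\ve\}$. The boundary terms containing $\operatorname{Re}S$ cancel up to $O\bigl(\ve\int|S(x+i\ve)|dx\bigr)$. This tends to zero along a sequence $\ve\to0$, because $S$ is locally integrable. So the part of $\bar\partial S$ on the real axis is $-h'e^{U/2}dx$, and \eqref{dbar} is proved.

\begin{lemma}\label{interior}
Assume \eqref{W}. Then for every $z=x+iy\in D_{1/2}^+$,
\[
\nu(B(z,y/8))+\int_{B(z,y/8)}|S|\,dA\leq C.
\]
\end{lemma}

\begin{proof}
Both terms are scale invariant, so we work with $V(\xi)=U(z+y\xi)+2\log y$. It solves $-\Delta V=2Ke^V$ in $D_1$, where $K$ and $S$ now refer to $V$. Let $k=\inf_{D_{1/2}}V$, so that $\inf_{D_{1/4}}V\leq k+\Lambda$.

If $K\leq0$, then $|K|e^V\leq C$ in $D_{1/2}$ by the Ahlfors lemma. The Harnack inequality and elliptic estimates bound $V-k$ in $W^{2,2}(D_{1/4})$, which is enough.

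Let $K\geq a$. Then $V-k$ is nonnegative and superharmonic in $D_{1/2}$. Green's formula and the weak Harnack inequality give
\[
\int_{D_{2/5}}e^V+\int_{D_{2/5}}(V-k)\leq C,
\]
and in particular $k\leq C$. Hence there is a concentric annulus $\mathcal A\subset D_{2/5}\setminus D_{1/4}$, of width at least $c$, with $\int_{\mathcal A}2Ke^V\leq\pi$. Write $V-k=V_1+V_2$ in $\mathcal A$, where $V_1=0$ on $\partial\mathcal A$ and $V_2$ is harmonic.

By \cite[Theorem 1]{bm}, $\int_{\mathcal A}\exp(2\pi|V_1|/\|\Delta V_1\|_{L^1})\leq C$, so $e^{V_1}$ is bounded in $L^2(\mathcal A)$. Since $0\leq V_2\leq V-k$, the function $V_2$ is locally bounded. Thus $\Delta V$ is locally bounded in $L^2$, and $V-k$ is bounded in $W^{2,2}(\mathcal A')$, where $\mathcal A'$ is the middle third of $\mathcal A$. It follows that $\int_{\mathcal A'}|S|\leq C$.

The Cauchy transform of $\mathbf 1_{D_{2/5}}\bar\partial S$ is bounded in $L^1(D_{2/5})$. Its difference with $S$ is holomorphic in $D_{2/5}$ and bounded in $L^1(\mathcal A')$. By the maximum principle, this difference is bounded in $D_{1/8}$.
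\end{proof}

For the flat sector $U=2\al\log|z|$ we have $z^2S=(1-\be^2)/2$. We measure the deviation from this value by
\begin{equation}\label{E}
E=\frac{1-\be^2}4-\frac{z^2S}2.
\end{equation}
For $y>0$ we have $-2E=z^2(u_{zz}-\frac12u_z^2)-\al zu_z$.

\begin{proposition}\label{fuchs}
Assume \eqref{W} and
\begin{equation}\label{err}
\int_{D_{1/2}}|z|^{1/2}d\sigma\leq\Lambda.
\end{equation}
Then $\int_{D_r}|E|\,dA\leq Cr^{5/2}$ for $0<r\leq\frac14$.
\end{proposition}

\begin{proof}
Let $\mu$ be the restriction of $\bar\partial E$ to $D_{1/2}\setminus\{0\}$. By \eqref{dbar}, $|\mu|\leq|z|^2(\sigma+\sigma^*)$. Put
\[
E_1(z)=\frac1\pi\int\frac{z}{\xi(z-\xi)}\,d\mu(\xi),\qquad E_0=E-E_1.
\]
The kernel equals $\frac1{z-\xi}+\frac1\xi$, so $E_0$ is holomorphic in $D_{1/2}\setminus\{0\}$. By Fubini's theorem and \eqref{err}, for all $r\leq1$,
\begin{equation}\label{E1}
\frac1{r^2}\int_{D_r}|E_1|\,dA\leq C\int_{D_{1/2}}\min\{r,|\xi|\}\,d\sigma(\xi)\leq Cr^{1/2}.
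\end{equation}
It remains to show that $E_0$ is bounded in $D_{1/4}$ and vanishes at $0$. The Schwarz lemma then gives $|E_0|\leq C|z|$.

The mean value property on $B(z,|y|/8)$, Lemma \ref{interior} and \eqref{E1} give
\begin{equation}\label{E0}
|E_0(z)|\leq C\frac{|z|^2}{y^2}\qquad\text{for }|z|\leq\tfrac25,\ y\neq0.
\end{equation}
Let $p$ be real, with $0<|p|\leq\frac14$. On the circle $\partial B(p,|p|/2)$ we have $|z-\frac p2||z-\frac{3p}2|=|p||y|$. By \eqref{E0} and the maximum principle,
\[
\bigl|(z-\tfrac p2)^2(z-\tfrac{3p}2)^2E_0(z)\bigr|\leq Cp^4\qquad\text{in }B(p,|p|/2).
\]
Hence $|E_0|\leq C$ in $B(p,|p|/4)$. Together with \eqref{E0}, this bounds $E_0$ in $D_{1/4}\setminus\{0\}$, and the singularity at the origin is removable.

Finally, as $r\to0$, the functions $v_r(z)=u(rz)-u(0)$ tend to $0$ uniformly on each fixed half annulus. There they satisfy
\[
\Delta v_r=O(r^{2\be}),\qquad\partial_nv_r=2r^\be e^{u(0)/2}h(rx)|x|^\al e^{v_r/2}.
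\]
By the estimates for the Neumann problem, $v_r\to0$ in $W^{2,2}(D_1^+\setminus D_{1/2}^+)$. The expression of $E$ in terms of $u$ shows that the mean of $|E|$ on $D_r\setminus D_{r/2}$ tends to $0$. By \eqref{E1}, $E_0(0)=0$.
\end{proof}

\section{The perturbed Fuchsian equation}\label{s4}

Let $\zeta=t+i\theta=\log z$ and $\Phi=e^{-w/2}=|z|^{-\be}\vp$. By \eqref{w},
\begin{equation}\label{Phi}
\Phi\Delta\Phi-|\nabla\Phi|^2=K,\qquad\Phi_\theta=h\ \text{ for }\theta=0.
\end{equation}
Since $w_{\zeta\zeta}-\frac12w_\zeta^2=z^2S-\frac12$, we also have
\begin{equation}\label{euler}
\Phi_{\zeta\zeta}-\frac{\be^2}4\Phi=E\Phi.
\end{equation}
Let $R_j=[j-1,j+1]\times[0,\pi]$, and define the real vector spaces
\[
\mathcal Y=\operatorname{span}\{\cos\be\theta,\sin\be\theta\},\qquad\mathcal P=\operatorname{span}\{e^{\be t},e^{-\be t}\}\oplus\mathcal Y.
\]

\begin{lemma}\label{korn}
For every real function $f\in W^{2,2}(R_0)$ there is $P\in\mathcal P$ such that
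\[
\|f-P\|_{L^\infty(R_0)}\leq C\bigl\|f_{\zeta\zeta}-\tfrac{\be^2}4f\bigr\|_{L^1(R_0)}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the norm on the right. Taking real and imaginary parts, we see that $f_{t\theta}$ and $q=f_{tt}-f_{\theta\theta}-\be^2f$ are $O(\tau)$ in $L^1$. Integrating $f_{t\theta}$ over rectangles gives $f=X(t)+Y(\theta)+O(\tau)$ uniformly, for some functions $X,Y$.

Fix $\eta\in C_c^\infty(0,\pi)$ with integral $1$. Then $\tilde X=\int f\eta\,d\theta$ differs from $X$ by a constant plus $O(\tau)$. Since $\int\eta''=0$,
\[
\tilde X''-\be^2\tilde X=\int q\eta\,d\theta+\int f\eta''\,d\theta=\int q\eta\,d\theta+\mathrm{const}+O(\tau).
\]
By variation of constants, $X$ is within $O(\tau)$ of a linear combination of $e^{\be t}$, $e^{-\be t}$ and $1$. In the same way, $Y$ is within $O(\tau)$ of a linear combination of $\cos\be\theta$, $\sin\be\theta$ and $1$. So $f=P+c_0+O(\tau)$ with $P\in\mathcal P$ and $c_0\in\R$. Testing $q$ against a fixed bump function shows that $c_0=O(\tau)$.
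\end{proof}

For integers $j\leq-2$, let $\Gamma_j=\max_{R_j}\Phi$. The next lemma uses \eqref{H2} to exclude that $\Phi$ is close to an element of $\mathcal Y$.

\begin{lemma}\label{neutral}
There is $c>0$ such that $\Gamma_j\geq c$ and $\|\Phi-Y\|_{L^\infty(R_j)}\geq c\,\Gamma_j$ for all $j\leq-2$ and all $Y\in\mathcal Y$.
\end{lemma}

\begin{proof}
The first bound is the estimate on $Q$ in Lemma \ref{upper}, applied to $u_r$ with $r=e^{j+1}$.

Suppose that the second bound fails along a sequence of solutions $\Phi_n$ and indices $j_n$, and let $\gamma_n=\max_{R_{j_n}}\Phi_n$. Along a subsequence, $\Psi_n=\gamma_n^{-1}\Phi_n(j_n+\cdot,\cdot)$ converges uniformly on $R_0$ to
\[
Y=\kappa\cos(\be\theta+\theta_0)\geq0,\qquad\kappa>0.
\]
Since $Y$ has no double zeros, $Y>0$ for $0<\theta<\pi$.

The function $\Psi_n$ satisfies \eqref{Phi} with $\tilde K_n=K_n/\gamma_n^2$ and $\tilde h_n=h_n/\gamma_n$. As $\gamma_n\geq c$, these coefficients are uniformly bounded and uniformly Lipschitz, on $R_0$ and on its side $\theta=0$ respectively. We may assume that they converge uniformly to $\tilde K$ and $\tilde h$. Passing to the limit in $\Delta\log\Psi_n=\tilde K_n\Psi_n^{-2}$, in the sense of distributions, we find
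\[
\tilde K=YY''-(Y')^2=-\be^2\kappa^2.
\]
In particular $\gamma_n$ is bounded. Therefore \eqref{H2} gives $\min\tilde h>\be\kappa$.

Choose $k$ with $\be\kappa<k<\min\tilde h$, and let $H=Y(0)+k\theta-\theta^2+t^2$. Since $|Y'|\leq\be\kappa$, the function $Y-H$ has a strict local maximum, relative to $R_0$, at $(0,0)$. Hence $\Psi_n-H$ has a local maximum at points $p_n\to(0,0)$. For large $n$ these are interior points, because $\partial_\theta(\Psi_n-H)=\tilde h_n-k>0$ on $\theta=0$. At $p_n$ we thus have $\nabla\Psi_n=\nabla H$ and $\Delta\Psi_n\leq\Delta H=0$. By \eqref{Phi},
\[
\tilde K_n(p_n)\leq-|\nabla H(p_n)|^2\longrightarrow-k^2<-\be^2\kappa^2,
\]
which is a contradiction.
\end{proof}

\begin{proposition}\label{modes}
Assume \eqref{W} and \eqref{err}. Then \eqref{P0}, \eqref{P1} and \eqref{P2} hold for some $F>0$ and $\delta\in(0,r_*]$, with constants depending only on $\al,a,b,L,\Lambda$.
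\end{proposition}

\begin{proof}
We combine \eqref{euler}, Proposition \ref{fuchs} and Lemma \ref{korn}. For each $j\leq-3$ we get $A_j,B_j\in\R$ and $Y_j\in\mathcal Y$ such that
\begin{equation}\label{approx}
\bigl|\Phi-A_je^{\be(t-j)}-B_je^{-\be(t-j)}-Y_j\bigr|\leq C\ve_j\Gamma_j\quad\text{on }R_j,\qquad\ve_j=e^{j/2}.
\end{equation}
We consider only indices $j\leq j_1$, where $-j_1$ is a large constant. The constants below do not change when $j_1$ is decreased.

All norms on $\mathcal P$ are equivalent, so \eqref{approx} and Lemma \ref{neutral} give
\begin{equation}\label{size}
\Gamma_j\asymp|A_j|+|B_j|,\qquad\|Y_j\|_\infty\leq C\Gamma_j.
\end{equation}
Comparing the two approximations on $R_j\cap R_{j+1}$, we find
\begin{equation}\label{step}
|A_{j+1}-e^\be A_j|+|B_{j+1}-e^{-\be}B_j|+\|Y_{j+1}-Y_j\|_\infty\leq C\ve_j(\Gamma_j+\Gamma_{j+1}).
\end{equation}
It follows that $\Gamma_{j+1}\asymp\Gamma_j$, so the right hand side is at most $C\ve_j\Gamma_j$. Consequently:
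\begin{itemize}
\item if $|A_j|\geq|B_j|$, then $|A_{j+1}|=e^\be|A_j|(1+O(\ve_j))$ and $|A_{j+1}|\geq|B_{j+1}|$;
\item if $|A_j|<|B_j|$, then $|B_{j+1}|=e^{-\be}|B_j|(1+O(\ve_j))$.
\end{itemize}
The first alternative cannot hold for all $j\leq j_1$. Otherwise $\Gamma_j\to0$ as $j\to-\infty$, contrary to Lemma \ref{neutral}. Let $j_0$ be the least index for which it holds, and let $j_0=j_1$ if there is none. Since $\sum\ve_j<\infty$, we obtain
\begin{equation}\label{growth}
\Gamma_j\asymp\Gamma_{j_0}e^{\be|j-j_0|}\qquad\text{for }j\leq j_1.
\end{equation}

Now sum \eqref{step} from $j_0$ to $j$, forwards if $j>j_0$ and backwards if $j<j_0$. Using \eqref{size} at $j_0$ and \eqref{growth}, we get
\begin{align*}
|B_j|+\|Y_j\|_\infty&\leq C\bigl(e^{-\be|j-j_0|}+\ve_{j_1}\bigr)\Gamma_j\qquad\text{for }j>j_0,\\
|A_j|+\|Y_j\|_\infty&\leq C\bigl(e^{-\be|j-j_0|}+\ve_{j_1}\bigr)\Gamma_j\qquad\text{for }j<j_0.
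\end{align*}
If $-j_1$ and $|j-j_0|$ exceed a large constant, a single exponential therefore dominates all the other terms in \eqref{approx}. Hence $\Phi\asymp\Gamma_j$ on the whole of $R_j$ for such $j$.

Set $r_*=e^{j_1}$, $\delta=e^{j_0}$ and $F=\Gamma_{j_0}\delta^{-\be}$. Then \eqref{P0} follows from Lemma \ref{neutral}. By \eqref{growth}, $|z|^\be\Gamma_j\asymp F(\delta^{2\be}+|z|^{2\be})$ on $R_j$. Since $\vp=|z|^\be\Phi$, this gives \eqref{P1} and \eqref{P2}.
\end{proof}

\section{The proof of Theorem \ref{profile}}\label{s5}

We have to remove the assumption \eqref{err}. We begin with regular solutions.

\begin{lemma}\label{gain}
Let $u$ be regular, and assume \eqref{W} and $\sigma(D_1)\leq C_1$. Then $\nu(D_\vartheta)\leq C$, for some $\vartheta\in(0,1)$ depending only on $a,b,L,\Lambda$.
\end{lemma}

\begin{proof}
For $|x|\leq\frac14$, we apply Proposition \ref{modes} to $U_{x,1/2}$ and scale back. Let $r_1=r_*/2$. We obtain $F_x>0$ and $\delta_x\in(0,r_1]$, with $F_x\delta_x\geq c$, such that
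\begin{align}
\sup_{B(x,r)\cap\{y>0\}}\vp&\asymp F_x(\delta_x^2+r^2)&&\text{for }r\leq r_1,\label{x1}\\
\vp(z)&\asymp F_x(\delta_x^2+|z-x|^2)&&\text{for }|z-x|\in[0,r_1]\setminus(\delta_x/C_*,C_*\delta_x).\label{x2}
\end{align}

Let $\vartheta=r_1/4$, and let $p$ be a minimum point of $\vp$ on $[-\vartheta,\vartheta]$. For $x,x'$ in this interval we have $B(x',r_1/2)\subset B(x,r_1)$. So \eqref{x1} gives $F_x\asymp F_p$. Since $\vp(x)\asymp F_x\delta_x^2$, the choice of $p$ implies
\[
\delta_x\geq c\,\delta_p\qquad\text{for }|x|\leq\vartheta.
\]
Fix a constant $c_1>0$ such that $c_1\delta_p\leq\delta_x/C_*$ for all these $x$. We split $D_\vartheta\cap\{y\geq0\}$ into three parts.

On the part where $|z-p|\geq C_*\delta_p$, we integrate \eqref{x2} with center $p$. Its $\nu$-measure is at most $C(F_p\delta_p)^{-2}+C(F_p\delta_p)^{-1}\leq C$.

On the part where $|z-p|<C_*\delta_p$ and $y\leq c_1\delta_p$, we use \eqref{x2} with center $\operatorname{Re}z$. It gives $\vp(z)\geq c\,\delta_p$, so this part has bounded measure too.

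The remaining part is covered by a bounded number of disks $B(z,y/8)$, and Lemma \ref{interior} applies.
\end{proof}

\begin{lemma}\label{mass}
Let $u$ be regular and assume \eqref{W}. Then $\nu(D_c)\leq C$.
\end{lemma}

\begin{proof}
Let $d(x)=\frac14-|x|$. Call $\tau\in(0,\frac12]$ admissible if
\[
\tau\,\nu\bigl(B(x,\tau d(x))\bigr)\leq1\qquad\text{for all }x\in(-\tfrac14,\tfrac14).
\]
Small values of $\tau$ are admissible, because $\nu(D_{1/4})$ is finite. By monotone convergence there is a largest admissible value, which we call $\kappa$.

By \eqref{sigmanu} and the scaling of $\sigma$, each $U_{x,\kappa d(x)}$ satisfies the hypotheses of Lemma \ref{gain}. Therefore
\begin{equation}\label{small}
\nu\bigl(B(x,\vartheta\kappa d(x))\bigr)\leq C\qquad\text{for all }x\in(-\tfrac14,\tfrac14).
\end{equation}
It suffices to prove that $\kappa\geq c$, so we assume $\kappa\leq\frac14$.

Every real point $x'$ of $B(x,2\kappa d(x))$ has $d(x')\geq d(x)/2$. The part of this disk with $0\leq y\leq\vartheta\kappa d(x)/4$ is thus covered by a bounded number of disks of the type appearing in \eqref{small}. The part above it is covered by a bounded number of disks $B(z,y/8)$. Hence $\nu(B(x,2\kappa d(x)))\leq C_2$ for all $x$. Since $2\kappa$ is not admissible, $2\kappa C_2>1$.
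\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
By Lemma \ref{whitney}, condition \eqref{W} holds with a controlled constant. We apply Lemma \ref{mass} to the regular solutions $U_{x,|x|/2}$, $0<|x|\leq\frac14$, and Lemma \ref{interior} away from the real axis. By covering,
\begin{equation}\label{annuli}
\nu(\{r/2\leq|z|\leq r\})\leq C\qquad\text{for }0<r\leq\tfrac14.
\end{equation}
Summing over dyadic annuli and using \eqref{sigmanu}, we get $\int_{D_{1/4}}|z|^{1/2}d\sigma\leq C$. So Proposition \ref{modes} applies to $u_{1/2}$ and gives \eqref{P0}--\eqref{P2}.

By \eqref{annuli}, the part of $D_{r_*}$ where $\delta/C_*<|z|<C_*\delta$ has bounded $\nu$-measure. By \eqref{P2}, the measure of the rest is at most $C(F\delta^\be)^{-2}+C(F\delta^\be)^{-1}\leq C$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s6}

From now on no bound on $N(u)$ is assumed. As in \cite{BC}, the missing control is recovered at an intermediate radius.

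\begin{proposition}\label{drop}
Let $0<\rho\leq1$ and suppose that $\sup_{D_\rho^+}u+2\be\log\rho\geq0$. Then
\[
m(\rho)-m(1)\geq4\be\log\frac1\rho-C.
\]
\end{proposition}

\begin{proof}
Let $T=\log(1/\rho)$ and $\omega=m(\rho)-m(1)\geq0$. We may assume that $T$ is larger than any given constant and that $\omega\leq4\be T$.

Put $s=\sqrt\rho$. Then $m(s)-m(1)\leq\omega\leq8\be\log(1/s)$. Lemma \ref{three} with the radii $s,2s,1$ gives
\[
N(u_{2s})=m(s)-m(2s)\leq C.
\]
We apply Theorem \ref{profile} to $u_{2s}$ and scale back, which leaves $F\delta^\be$ unchanged. Thus \eqref{P0}--\eqref{P2} hold for $u$ up to the radius $2r_*s$. Since $T$ is large, $\rho\leq r_*s$.

We claim that $\delta\leq C\rho$. This is clear if $\rho>\delta/C_*$. Otherwise, \eqref{P2} and \eqref{P0} give $\vp\geq c\,\delta^\be$ on $D_\rho^+$, while $\inf_{D_\rho^+}\vp\leq\rho^\be$ by assumption. The claim follows.

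By \eqref{P1} we now have
\[
m(\rho)-m(s)\geq m(\rho)-m(r_*s)\geq4\be\log\frac s\rho-C=2\be T-C.
\]
On the other hand, Lemma \ref{three} with the radii $\rho,s,1$ gives
\[
m(\rho)-m(s)\leq\tfrac12\max\{3\be T,\omega\}+C.
\]
Hence $\max\{3\be T,\omega\}\geq4\be T-C$. For large $T$ the maximum must be $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z_0=x_0+iy_0$, with $\rho=|z_0|\leq\frac12$ and $y_0\geq0$. If $K\equiv0$ we take $y_0=0$. Let $M=u(z_0)$. We have to show that $M+m(1)\leq C$, and we may assume that $M>0$.

\emph{Case 1: $\rho\leq\rho_0:=e^{-M/(2\be)}$.} This includes $z_0=0$. Proposition \ref{drop} applies at the radius $\rho_0$ and gives
\[
M\geq m(\rho_0)\geq m(1)+2M-C,
\]
as required.

In the other cases $\rho>\rho_0$. Proposition \ref{drop} then applies at the radius $2\rho$, and gives $m(2\rho)\geq m(1)-4\be\log\rho-C$. It is therefore enough to prove that
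\begin{equation}\label{local}
M+m(2\rho)+4\be\log\rho\leq C.
\end{equation}

\emph{Case 2: $\rho>\rho_0$ and $y_0\geq\rho/10$.} Here $|K|\geq a$. Let $B=B(z_0,\rho/20)$. We use \eqref{BLS} if $K>0$, and the Ahlfors lemma if $K<0$. After scaling, both give
\[
U(z_0)+\inf_BU+4\log\rho\leq C.
\]
Since $U=u+2\al\log\rho+O(1)$ on $B$, and $B\subset D_{2\rho}^+$, we obtain \eqref{local}.

\emph{Case 3: $\rho>\rho_0$ and $y_0<\rho/10$.} Consider the regular solution $U_{x_0,\rho/2}$. The point $z_0$ corresponds to $2iy_0/\rho$, which lies on the imaginary axis and has modulus less than $\frac15$. For this solution and this point we are in Case 1 or Case 2, and these have been settled for every $\al$. Hence
\[
U(z_0)+\inf_{B(x_0,\rho/2)\cap\{y>0\}}U+4\log\rho\leq C.
\]
The disk $B(x_0,\rho/2)$ is contained in $\{\rho/3<|z|<2\rho\}$, so \eqref{local} follows as before.
\end{proof}

\section{Appendix}

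We prove Corollary \ref{const}. If $K+h_+^2>0$, Theorem \ref{main} applies.

Suppose that $K+h_+^2=0$. If $K=0$ and $h\leq0$, the solutions $u=M-2he^{M/2}y$ satisfy $u(0)=\inf u=M$, where $M$ is arbitrary. If $K=-h^2$ and $h>0$, the solutions $u=-2\log(hy+\ve)$ are bounded from below as $\ve\to0^+$, while $u(0)\to+\infty$. In both cases \eqref{supinf} fails.

Finally, suppose that $K+h_+^2<0$, so that $K=-k^2$ with $k>h_+$. The absence of blow up in this range is known, see \cite{LMR}; we include a short argument for the local bound. Fix $|x_0|\leq\frac12$ and $h_1\in(h_+,k)$. Let $\lambda=1/(8k)$ and
\[
P(z)=\frac{k^2\lambda^2-|z-x_0-ih_1\lambda|^2}{2\lambda}.
\]
Then $P\Delta P-|\nabla P|^2=K$ and $\Delta P<0$, and $P_y=h_1$ on the real axis. Moreover, $\{P\geq0\}\subset B(x_0,\frac14)$.

Suppose that $\vp-P$ has a negative minimum on $\{P\geq0,\ y\geq0\}$. At a minimum point, $P>\vp>0$. This point is not on the real axis, since $\vp_y-P_y=h-h_1<0$ there. So it is an interior point, where
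\[
K=\vp\Delta\vp-|\nabla\vp|^2\geq\vp\Delta P-|\nabla P|^2>P\Delta P-|\nabla P|^2=K.
\]
This is impossible. Hence $\vp(x_0)\geq P(x_0)=\lambda(k^2-h_1^2)/2$. Thus $u$ is uniformly bounded from above on $[-\frac12,\frac12]$, and \eqref{supinf} holds.\qed

\end{document}
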